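\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\vv}{\mathrm{v}}

\title[Finiteness and stability of NLS ground states on graphs]{Finiteness and stability of normalized ground states for nonlinear Schr\"odinger equations on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Normalized ground states of nonlinear Schr\"odinger equations on metric graphs are often non-unique. We prove that, at every mass and for every choice of the edge lengths, they are finitely many up to a phase, unless the graph is the line or a compact Eulerian graph without cut points. It follows that each of them is orbitally stable. On the remaining graphs, continuous families of ground states can only consist of translations along the edges, and such families do occur. The results hold for every rational subcritical power, the cubic one included, and for all real subcritical powers outside a countable set independent of the graph. The main tool is a transcendence theorem of Ax--Schanuel type for the time maps of the equation.
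\end{abstract}

\maketitle

\section{Introduction and main results}

This paper studies how badly uniqueness can fail for normalized ground states of nonlinear Schr\"odinger (NLS) equations on metric graphs.

By a \emph{graph} $\G$ we mean a connected metric graph with finitely many edges, each of which is either a half-line or a bounded interval of length $\ell_e$. Loops and multiple edges are allowed, and a loop counts twice at its vertex. For $p\in(2,6)$ and $\mu>0$, a (normalized) \emph{ground state} of mass $\mu$ is a minimizer of
\[
\EE_{p,\G}(\mu):=\inf\left\{E_p(u):u\in H^1(\G),\ \|u\|_2^2=\mu\right\},\qquad E_p(u):=\frac12\|u'\|_2^2-\frac1p\|u\|_p^p .
\]
Up to a constant phase, it is a positive $H^1$ solution of
\begin{equation}\label{eq:nls}
\begin{cases}
u''+u^{p-1}=\lambda u&\text{on every edge},\\
\sum_{e\succ\vv}\frac{du}{dx_e}(\vv)=0&\text{at every vertex }\vv,
\end{cases}
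\end{equation}
for some $\lambda>0$. The sum runs over the outgoing derivatives at $\vv$.

There is a well developed existence theory (see \cite{AST,AST2,D18} and the survey \cite{KNP}). Uniqueness results are available on particular graphs \cite{ACT,DG,DST20}, but uniqueness is false in general. Let $Z_{p,\G}$ be the set of masses carrying two ground states with different values of $\lambda$. Dovetta, Serra and Tilli \cite{DST20} proved that $Z_{p,\G}$ is at most countable and can be non-empty. Following an example of Agostinho, Correia and Tavares \cite{ACT}, Dovetta \cite{D} showed that $Z_{p,\G}\ne\emptyset$ for $p$ close to $6$ on every compact graph and on several noncompact ones.

These results give no upper bound for the number of ground states on a general graph, even when $\mu\notin Z_{p,\G}$. So one is led to ask:
\begin{equation}\label{Q1}
\text{are the positive ground states of a given mass finitely many?}\tag{Q1}
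\end{equation}
The question matters for the evolution equation
\begin{equation}\label{eq:time}
i\partial_t\Psi=-\Psi''-|\Psi|^{p-2}\Psi
\end{equation}
with Kirchhoff conditions. The argument of Cazenave and Lions \cite{CL} yields only the stability of the \emph{set} of ground states (see the discussion in \cite{KNP}), and leaves open the following:
\begin{equation}\label{Q2}
\text{is each ground state orbitally stable?}\tag{Q2}
\end{equation}

Problem \eqref{eq:nls} reduces to a finite system with as many equations as unknowns, but this does not settle \eqref{Q1}. The system degenerates at bifurcation points, and it may have curves of solutions, such as the shifted states on star graphs with an even number of half-lines \cite{KP}. We call \emph{sliding family} a family $(u_t)$ of distinct positive solutions of \eqref{eq:nls} with the same $\lambda$, indexed by an open interval, such that on every edge
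\begin{equation}\label{eq:slide}
u_t(x)=\psi_e(x+\tau_e(t)),
\end{equation}
where $\psi_e$ is a fixed solution of the ODE and $\tau_e$ is real analytic. We call \emph{Eulerian block} a compact graph in which every vertex has even degree and which cannot be disconnected by removing a point.

In all the statements, $\PP\subset(2,\infty)$ is one fixed set, constructed in Section \ref{sec:rigid}. \emph{It is at most countable, it contains no rational number, and it does not depend on the graph.} In particular the cubic equation $p=4$ is always covered.

\begin{theorem}\label{thm:finite}
Let $p\in(2,6)\setminus\PP$ and $\mu>0$. On every graph, the set of positive ground states of mass $\mu$ is a finite union of points and sliding families. If the graph is neither the line nor an Eulerian block, this set is finite.
\end{theorem}

Thus \eqref{Q1} has a positive answer on every noncompact graph other than the line, and on every compact graph with a cut point or a vertex of odd degree. Nothing is assumed on the lengths, on the mass, or on the linearized operator. The same is true for \eqref{Q2}.

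\begin{theorem}\label{thm:stab}
Let $p\in(2,6)\setminus\PP$, let $\G$ be neither the line nor an Eulerian block, and let $u$ be a positive ground state. For every $\varepsilon>0$ there is $\delta>0$ such that every solution of \eqref{eq:time} with $\|\Psi(0)-u\|_{H^1}<\delta$ satisfies
\[
\sup_{t\in\R}\ \inf_{\theta\in\R}\|\Psi(t)-e^{i\theta}u\|_{H^1}\le\varepsilon .
\]
On an Eulerian block the same holds if the infimum is also taken over the connected component of $u$ in the set of positive ground states with its mass.
\end{theorem}

This includes the masses at which minimizing sequences can escape along a half-line. For such masses, Caliaro and Noja \cite{CN} proved stability on towers of bubbles, and they expected it on further graphs provided that the ground states form finitely many orbits.

For rational powers the bounds are uniform, and the countable set of \cite{DST20,D} is in fact finite.

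\begin{theorem}\label{thm:unif}
For every rational $p\in(2,6)$ and every integer $k$ there is a constant $C(p,k)$ such that $\#Z_{p,\G}\le C(p,k)$ for every graph $\G$ with at most $k$ edges. If $\G$ is neither the line nor an Eulerian block, it also has at most $C(p,k)$ positive ground states of each mass.
\end{theorem}

The method is not confined to minimizers or to subcritical powers. Recall that an \emph{action ground state} is a minimizer of $J_{p,\lambda}(u):=E_p(u)+\frac\lambda2\|u\|_2^2$ on the Nehari manifold $\{u\neq0:J_{p,\lambda}'(u)u=0\}$.

\begin{theorem}\label{thm:pos}
Let $p\in(2,\infty)\setminus\PP$ and $\lambda>0$. On every graph, the set of positive solutions of \eqref{eq:nls} is a finite union of points and sliding families. It is finite if some vertex has odd degree. The set of positive action ground states is finite unless the graph is the line or an Eulerian block.
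\end{theorem}

The exceptions are real, and they are not confined to the line and the circle. Let $\mathcal N_k$, $k\ge2$, be the necklace obtained by dividing the circle $\R/\mathbb Z$ into $k$ equal arcs and doubling each arc. It is an Eulerian block with a finite isometry group.

\begin{proposition}\label{prop:sharp}
\emph{(i)} Let $p\in(2,6)$ and $(p-2)(\mu/2)^{(p-2)/2}>4\pi^2$. For all large $k$, the graph $\mathcal N_k$ has a continuum of positive ground states of mass $\mu$.

\emph{(ii)} Let $p>2$ and $\lambda>0$. Every compact graph whose vertices all have even degree carries a sliding family for a suitable choice of the lengths.
\end{proposition}

We do not know whether $\PP$ is empty, nor exactly which Eulerian blocks carry sliding families of ground states.

Let us describe the proof. On each edge, \eqref{eq:nls} has the first integral
\begin{equation}\label{eq:H}
H_e:=(u')^2-\lambda u^2+\frac2pu^p .
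\end{equation}
When the $H_e$ differ from edge to edge, a direct phase-plane analysis is out of reach on a general graph (compare \cite{ACT2}). We prove instead that \emph{the $H_e$ cannot vary along a curve of solutions}. For rational $p$, the Kirchhoff conditions are algebraic in the Cauchy data, and the lengths are hyperelliptic integrals. Suppose that $d\ge1$ is the maximal number of algebraically independent $H_e$ along the curve. The Kirchhoff conditions force a cancellation, by which the total length of the edges on each of these $d$ levels becomes a function of the $d$ levels alone. These $d$ functions are constant along the curve, and we show by a monodromy argument that this is impossible.

This last step is a statement of Ax--Schanuel type. We prove it in full, using the connection form argument of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}, which goes back to Ax \cite{Ax}. Irrational powers are then reached by o-minimality.

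\smallskip
The paper has the following structure. Section \ref{sec:prel} collects preliminaries. Section \ref{sec:trans} contains the transcendence theorem, and Section \ref{sec:rigid} applies it to curves of solutions. Theorems \ref{thm:finite} and \ref{thm:pos} are proved in Section \ref{sec:finite}, Theorems \ref{thm:stab} and \ref{thm:unif} in Section \ref{sec:stab}, and Proposition \ref{prop:sharp} in Section \ref{sec:sharp}.

\medskip
\noindent{\bf Notation.} We write $\|u\|_q$ for the norm of $L^q(\G)$ and $\JJ_{p,\G}(\lambda)$ for the infimum of $J_{p,\lambda}$ on the Nehari manifold. Sums $\sum\ell_eH_e$ run over the bounded edges. Note that $H_e=0$ on half-lines.

\section{Preliminaries on ground states and positive solutions}\label{sec:prel}

A solution of \eqref{eq:nls} satisfies $\|u'\|_2^2+\lambda\|u\|_2^2=\|u\|_p^p$. Combining this with the integral of \eqref{eq:H} over $\G$ gives
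\begin{equation}\label{eq:poho}
\sum\ell_eH_e=\frac{2(p+2)}{p-2}E_p(u)+\frac{6-p}{p-2}\,\lambda\|u\|_2^2 .
\end{equation}
We start from some known facts.

\begin{proposition}\label{prop:known}
Let $p\in(2,6)$ and $\mu>0$.
\begin{itemize}
\item[(i)] We have $-\infty<\EE_{p,\G}(\mu)<0$, and sets of bounded mass and energy are bounded in $H^1(\G)$. Ground states exist if $\G$ is compact. If $\G$ is noncompact, then $\EE_{p,\G}(\mu)\le\EE_{p,\R}(\mu)=\EE_{p,\R}(1)\mu^{\frac{p+2}{6-p}}$, and ground states exist if the inequality is strict.
\item[(ii)] The multipliers $\lambda$ of the ground states of mass $\mu$ lie in a compact subset of $(0,\infty)$.
\item[(iii)] A ground state of mass $\mu$ with multiplier $\lambda$ is an action ground state, and every action ground state with this $\lambda$ is a ground state of mass $\mu$.
\item[(iv)] The set $Z_{p,\G}$ is at most countable.
\end{itemize}
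\end{proposition}

\begin{proof}
For (i) see \cite{AST,AST2,D18}. Point (ii) follows from (i) and the identity $\lambda\mu=(1-2/p)\|u\|_p^p-2\EE_{p,\G}(\mu)$.

Points (iii) and (iv) come from \cite{DST23} and \cite{DST20}, and we recall the arguments. Let $v$ be on the Nehari manifold and choose $s>0$ with $\|sv\|_2^2=\mu$. Then $J_{p,\lambda}(v)\ge J_{p,\lambda}(sv)\ge\EE_{p,\G}(\mu)+\lambda\mu/2$, and the first inequality is strict unless $s=1$. This gives (iii). Next, $\EE_{p,\G}$ is concave, being the infimum of the concave functions $\nu\mapsto E_p(\sqrt\nu\,v)$ with $\|v\|_2=1$. For a ground state $u$, the function $\nu\mapsto E_p(\sqrt{\nu/\mu}\,u)$ touches it from above at $\mu$ with slope $-\lambda/2$. So $\EE_{p,\G}$ is not differentiable at the points of $Z_{p,\G}$, which gives (iv).
\end{proof}

\begin{lemma}\label{lem:morse}
Let $u$ be a positive action ground state, and let
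\[
Q(f):=\int_\G (f')^2+\lambda f^2-(p-1)u^{p-2}f^2\,dx .
\]
If $f\in H^1(\G)$ and $\int_\G u^{p-1}f=0$, then $Q(f)\ge0$. If moreover $Q(f)=0$, then $f''=\lambda f-(p-1)u^{p-2}f$ on every edge.
\end{lemma}

\begin{proof}
The function $u$ minimizes $(\|v'\|_2^2+\lambda\|v\|_2^2)/\|v\|_p^2$, and the first claim is the second order condition. If $Q(f)=0$, then $f$ is $Q$-orthogonal to the hyperplane $\{\int u^{p-1}g=0\}$. It is also $Q$-orthogonal to $u$, because $Q(f,u)=-(p-2)\int u^{p-1}f$. Hence it is $Q$-orthogonal to $H^1(\G)$.
\end{proof}

We also need elementary a priori bounds (see \cite{CDGJT} for a general study of such bounds).

\begin{lemma}\label{lem:apriori}
Fix $\G$, $p>2$ and $0<\lambda_1\le\lambda_2$. There is $C$ such that every positive solution with $\lambda\in[\lambda_1,\lambda_2]$ satisfies $u\le C$ and $|u'|\le Cu$.
\end{lemma}

\begin{proof}
If $H_e>0$, the edge $e$ is shorter than a positive arch of the ODE at level $H_e$. If the height $M$ of this arch is large, its length is
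\[
2M\int_0^1\Big(\tfrac2pM^p(1-s^p)-\lambda M^2(1-s^2)\Big)^{-1/2}ds\le CM^{1-p/2}.
\]
So $H_e$ is bounded from above, and $u\le C$.

Hence $|u''|\le\kappa^2u$ for some fixed $\kappa$, and $\zeta:=u'/u$ satisfies $\zeta'\le\kappa^2-\zeta^2$ along every edge, in either orientation. If $\zeta(0)<-2\kappa$, then $\zeta$ blows up within a distance $4/(3|\zeta(0)|)$. So the outgoing values of $\zeta$ at the vertices are bounded from below. By the Kirchhoff conditions they are also bounded from above. The differential inequality then bounds $\zeta$ from above on every bounded edge, in both orientations. On half-lines $|u'|\le\sqrt\lambda\,u$, since $H_e=0$.
\end{proof}

We say that a set or a function is \emph{definable} if it is definable in $\R_{\mathrm{an},\exp}$. This means that it can be described by a first order formula involving polynomials, the exponential, and real analytic functions restricted to compact boxes. We use the following facts \cite{vdD,vdDM}.
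\begin{itemize}
\item[(O1)] A definable set is a finite union of definable \emph{cells}, each of which is a point or an analytic submanifold analytically diffeomorphic to an open cube. In particular, a definable subset of $\R$ is finite or contains an interval.
\item[(O2)] The finite members of a definable family of sets have bounded cardinality.
\end{itemize}

We now put coordinates on the set of positive solutions. Fix a combinatorial graph, an orientation of its bounded edges, and a vertex $\vv_0$. Set $\eta:=u(\vv_0)^{p-2}$ and $\tilde u:=u/u(\vv_0)$, so that
\begin{equation}\label{eq:eta}
\tilde u''=\lambda\tilde u-\eta\,\tilde u^{p-1}.
\end{equation}
Let $b$ be the list of the values and of the outgoing derivatives of $\tilde u$ at the vertices. Let $\mathcal O$ be the open set of all $(p,\ell,\lambda,\eta,b)$ such that $p>2$, $\ell_e>0$, $\lambda>0$, $\eta\in\R$, the vertex values are positive, and on each bounded edge the solution of \eqref{eq:eta} with the initial data listed in $b$ exists and stays positive.

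Let $\mathcal X\subset\mathcal O$ be defined by the following equations: $\tilde u(\vv_0)=1$; the Kirchhoff conditions; the matching with $b$ at the final point of each bounded edge; and $(\tilde u')^2=\lambda\tilde u^2-\frac2p\eta\tilde u^p$ at the origin of each half-line. These equations are real analytic on $\mathcal O$. Hence $\mathcal X\cap\mathcal B$ is definable for every compact box $\mathcal B\subset\mathcal O$.

Positive solutions correspond bijectively to the points of $\mathcal X$ with $\eta>0$. Each $H_e$ is the product of $\eta^{2/(p-2)}$ and of an explicit function of $(p,\lambda,\eta,b)$, so it is definable. An \emph{analytic arc of solutions} is an analytic map from an open interval to $\mathcal X\cap\{\eta>0\}$ along which $p$ and $\ell$ are constant.

\begin{lemma}\label{lem:def}
Fix $\G$, $p>2$ and $0<\lambda_1\le\lambda_2$. The set of positive solutions with $\lambda\in[\lambda_1,\lambda_2]$ is definable.
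\end{lemma}

\begin{proof}
By Lemma \ref{lem:apriori}, $\eta$ is bounded, and $C^{-1}\le\tilde u\le C$, $|\tilde u'|\le C$ at the vertices and on the bounded edges. So the set is relatively compact in $\mathcal O$, and finitely many compact boxes contained in $\mathcal O$ cover it. (Its closure may contain points with $\eta=0$.)
\end{proof}

\section{Transcendence of the time maps for rational powers}\label{sec:trans}

In this section $p=n/m$, where $n>2m$ are positive integers. Set
\[
P(s):=\frac2ps^n-s^{2m},\qquad X_h:=\{(s,y)\in\C^2:y^2=h-P(s)\},\qquad\omega:=\frac{ms^{m-1}\,ds}{y}.
\]
Since $P'(s)=2ms^{2m-1}(s^{n-2m}-1)$, the nonzero critical points of $P$ are simple. Let $\Sigma$ be the finite set of critical values of $P$. Over $\C\setminus\Sigma$ the curves $X_h$ are smooth and form a locally trivial fibration, and $\omega$ is holomorphic on each of them. If $v>0$ solves $v''+v^{p-1}=v$ with first integral $h\notin\Sigma$, then $x\mapsto(v^{1/m},v')$ is a path in $X_h$ along which $\omega=dx$.

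Let $z=(z_1,\dots,z_d)$ vary in a small ball of $(\C\setminus\Sigma)^d$. An \emph{abelian integral at level $z_j$} is a holomorphic function
\[
L(z)=\int_{\gamma(z)}\omega ,
\]
where $\gamma(z)$ is a $1$-chain on $X_{z_j}$ with complex coefficients, depending continuously on $z$. Its boundary is required to be a fixed linear combination of points $(s_i(z),y_i(z))$, the \emph{endpoints}, whose coordinates are holomorphic algebraic functions of $z$ with $y_i\ne0$. If the boundary is zero, $L$ depends only on $z_j$ and is called a \emph{period}.

By dragging the chain, $L$ can be continued along any path on which $z_j\notin\Sigma$ and the endpoints can be continued. After a loop that brings every endpoint back to itself, $L$ changes by a period.

The main result of the section is the following.

\begin{proposition}\label{prop:AS}
Let $d\ge1$. For $j=1,\dots,d$, let $L_j\not\equiv0$ be an abelian integral at level $z_j$ and let $r_j$ be an algebraic function, all holomorphic in the same ball. Let $z(t)$ be an analytic arc in this ball such that
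\[
L_j(z(t))=r_j(z(t))\qquad\text{for all $t$ and all $j$}.
\]
Then $z_1(t),\dots,z_d(t)$ are algebraically dependent over $\C$.
\end{proposition}

We need two lemmas. The first is the classical Picard--Fuchs equation.

\begin{lemma}\label{lem:PF}
There is a monic linear differential operator $\mathcal D$ in one variable, of order $N\ge1$ and with rational coefficients, that annihilates all periods and has the following property. If $L$ is an abelian integral at level $z_j$, then $\mathcal D_{z_j}L$ and $\partial_kL$, $k\ne j$, are algebraic.

If $d=1$, every continuation of $L$ has at most polynomial growth in sectors at every point of the Riemann sphere.
\end{lemma}

\begin{proof}
For $0\le k\le n-2$, divide $s^kP$ by $P'$:
\[
s^kP=q_kP'+\sum_{i=0}^{n-2}B_{ki}s^i,\qquad\deg q_k=k+1 .
\]
The matrix $B$ represents multiplication by $P$ on $\C[s]/(P')$. It is diagonalizable, because $P'$ divides $\prod_{\sigma\in\Sigma}(P-\sigma)$. On $X_h$ we have
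\[
\Big(hs^k-\sum_iB_{ki}s^i\Big)\frac{ds}{y^3}=(s^k-2q_k')\frac{ds}y+d\Big(\frac{2q_k}y\Big).
\]
Let $\mathbf I$ be the vector with entries $I_k=\int_\gamma s^k\,ds/y$, so that $L=mI_{m-1}$. We may take $\gamma$ disjoint from $\{y=0\}$. Up to algebraic boundary terms, $\partial_jI_k$ equals $-\frac12\int_\gamma s^k\,ds/y^3$, and the other partial derivatives of $I_k$ vanish. Hence, for a constant matrix $B'$,
\begin{equation}\label{eq:fuchs}
\partial_j\mathbf I=(z_j-B)^{-1}B'\,\mathbf I+\mathbf a ,
\end{equation}
where $\mathbf a$ is algebraic and is zero for periods. By induction, $\partial_j^iL=R_i(z_j)\mathbf I$ up to algebraic terms, with rational row vectors $R_i$ independent of $L$. The first linear relation among $R_0,R_1,\dots$ over the rational functions defines $\mathcal D$.

The matrix $(h-B)^{-1}B'$ has only simple poles and is $O(1/h)$ at infinity. The growth bound therefore follows from \eqref{eq:fuchs} and Gronwall's lemma.
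\end{proof}

The second lemma is in the spirit of Manin's theorem of the kernel \cite{M}. This is where $p>2$ is essential.

\begin{lemma}\label{lem:liou}
Let $L\not\equiv0$ be an abelian integral in one variable $h$, and let $F\supset\Sigma$ be a finite set outside which its endpoints can be continued. Then no subgroup of finite index of $\pi_1(\C\setminus F)$ acts on $L$ by scalars.
\end{lemma}

\begin{proof}
\emph{Step 1: estimates along rays.} Consider any continuation of $L$ along a ray $h=h_0+\varepsilon$, with $h_0\in\C$, or along the ray $h=1/\varepsilon$. We claim that, as $\varepsilon\to0^+$,
\begin{equation}\label{eq:ray}
L(h_0+\varepsilon)=O(|\log\varepsilon|),\qquad L(1/\varepsilon)\to0 .
\end{equation}

Let $S\subset\C$ consist of the roots of $h-P$ and of the $s$-coordinates of the endpoints. These points are Puiseux series in $\varepsilon$. So for small $\varepsilon$ their number, and their lexicographic order by real and imaginary parts, do not change. Joining consecutive points by segments gives a simple polygonal arc that moves continuously with $\varepsilon$. It contains all the branch points of the double cover $X_h\to\C$, so its preimage is a deformation retract of $X_h$. Hence the lifts of its segments form a continuously varying basis of the homology of $X_h$ relative to the preimage of $S$, and the coordinates of $\gamma$ in this basis do not depend on $\varepsilon$. Therefore
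\[
|L(h)|\le C\sup_\sigma\int_\sigma\frac{|s|^{m-1}}{|h-P(s)|^{1/2}}\,|ds| ,
\]
where $\sigma$ ranges over all straight lines. The integrand decays like $|s|^{m-1-n/2}$, which is integrable at infinity because $n>2m$.

When $h\to+\infty$, substitute $s=h^{1/n}\tilde s$. The rescaled roots converge to $n$ distinct points, so the supremum is $O(h^{m/n-1/2})$ and tends to zero.

When $h\to h_0$, the contribution of the region away from the multiple roots of $h_0-P$ is bounded. A multiple root $s_0$ has multiplicity $2\nu$, with $\nu=1$ if $s_0\ne0$ and $\nu=m$ if $s_0=0$. It splits into roots $s_1,\dots,s_{2\nu}$, whose distances from $s_0$ and from each other are comparable to $\delta=\varepsilon^{1/(2\nu)}$. Near $s_0$ the integrand is at most $C|s-s_0|^{\nu-1}\prod_{i\ge1}|s-s_i|^{-1/2}$. For a large constant $C_0$, this is bounded by $C|s-s_0|^{-1}$ if $|s-s_0|\ge C_0\delta$, and by $C\delta^{-1/2}\sum_{i\ge1}|s-s_i|^{-1/2}$ otherwise. Integrating proves \eqref{eq:ray}.

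\smallskip
\emph{Step 2: the residue theorem.} Suppose that a subgroup of finite index acts by scalars, and compactify the associated finite covering of $\C\setminus F$. On the resulting compact Riemann surface, $dL/L$ is single-valued.

Near any point, take a coordinate $\zeta$ with $h-h_0=\zeta^k$ or $1/h=\zeta^k$. A branch of $L$ has the form $\zeta^\rho f(\zeta)$, with $\rho\in\C$ and $f$ single-valued in a punctured disc. By Lemma \ref{lem:PF}, $f$ is meromorphic at $0$. After changing $\rho$ by an integer we may assume that $f(0)\ne0,\infty$. So $dL/L$ is meromorphic, with residue $\rho$ at this point.

By \eqref{eq:ray}, $\operatorname{Re}\rho\ge0$ at every point, and $\operatorname{Re}\rho>0$ at the points over $h=\infty$. This is impossible, since the residues add up to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:AS}]
Assume by contradiction that the $z_j(t)$ are algebraically independent. Then the arc meets any proper algebraic subset of $\C^d$ only for a discrete set of $t$, and we may freely pass to sub-arcs.

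\smallskip
\emph{Step 1: a linear system with algebraic coefficients.} Let $F$ consist of $\Sigma$ and of the poles of $\mathcal D$. Fix a basis $T_1,\dots,T_N$ of local solutions of $\mathcal DT=0$ near the $j$-th coordinate of the arc (we omit the dependence on $j$). For $w\in\C^N$ put $T_w:=\sum w_kT_k$. Define
\[
Y_j:=\begin{pmatrix}
T_1(z_j)&\cdots&T_N(z_j)&L_j\\
\vdots&&\vdots&\vdots\\
T_1^{(N-1)}(z_j)&\cdots&T_N^{(N-1)}(z_j)&\partial_j^{N-1}L_j\\
0&\cdots&0&1
\end{pmatrix}.
\]
We regard $Y=(Y_1,\dots,Y_d)$ as an element of $G:=\operatorname{Aff}(\C^N)^d$. The Lie algebra $\mathfrak g$ of $G$ consists of $d$-tuples $\xi=(\xi_1,\dots,\xi_d)$ of affine vector fields on $\C^N$. In matrix form, $\xi_j(0)$ is the upper part of the last column of $\xi_j$.

By Lemma \ref{lem:PF}, $dY=AY$, where $A$ is a $\mathfrak g$-valued $1$-form with algebraic coefficients. Choose a smooth irreducible variety $V$, which is a finite unramified covering of a Zariski open set $U\subset(\C\setminus F)^d$, on which $A$, the $r_j$ and all the endpoints are regular. We view the arc as an arc in $V$.

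Continuation along a loop of $V$ multiplies $Y$ on the right by an element of $G$. If the $j$-th component of this element is $w\mapsto aw+w_0$, the continuation acts by
\begin{equation}\label{eq:mon}
T_w\mapsto T_{aw},\qquad L_j\mapsto L_j+T_{w_0}.
\end{equation}
In particular $T_{w_0}$ is a period.

\smallskip
\emph{Step 2: a Lie group containing the monodromy.} This step follows \cite{BCFN}. Let $\ZZ\subset V\times G$ be the Zariski closure of the arc $q(t):=(z(t),Y(z(t)))$. By analyticity, $\ZZ$ is irreducible and every sub-arc is Zariski dense in it. Denoting by $g$ the variable in $G$, consider the regular $\mathfrak g$-valued form
\[
\Theta:=g^{-1}(dg-Ag).
\]
Locally, $\Theta=\beta^{-1}d\beta$ with $\beta:=Y^{-1}g$. Let $\ZZ^\circ$ be the Zariski open set of smooth points $q$ of $\ZZ$ where $\Theta:T_q\ZZ\to\mathfrak g$ has maximal rank. Fix $q_0=q(t_0)\in\ZZ^\circ$.

By the constant rank theorem, $\beta$ maps a neighbourhood of $q_0$ in $\ZZ^\circ$ submersively onto a submanifold of $G$. Let $\hh$ be the tangent space of this submanifold at the identity. Since $\beta(q(t))$ is the identity, we have $\Theta(T_{q(t)}\ZZ)=\hh$ for $t$ near $t_0$. The inclusion $\Theta(T_q\ZZ)\subset\hh$ is a Zariski closed condition on $q\in\ZZ^\circ$. Hence
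\begin{equation}\label{eq:h}
\Theta(T_q\ZZ)=\hh\qquad\text{for every }q\in\ZZ^\circ .
\end{equation}
Since $d\Theta=-\Theta\wedge\Theta$, it follows that $\hh$ is a Lie subalgebra. Let $\mathsf H\subset G$ be the connected Lie subgroup, not necessarily closed, with Lie algebra $\hh$.

Let $\Gamma\subset G$ be the monodromy group of $Y$ along the loops of $\ZZ^\circ$ based at $q_0$. By \eqref{eq:h}, the continuation of $\beta$ along any path of $\ZZ^\circ$ from $q_0$ stays in $\mathsf H$. At the end of a loop its value is the inverse of the monodromy. Therefore $\Gamma\subset\mathsf H$.

The projection $\ZZ^\circ\to U$ is dominant. Hence
\begin{equation}\label{eq:index}
\text{the images of $\pi_1(\ZZ^\circ)$ in $\pi_1(U)$ and in $\pi_1(\C\setminus F)^d$ have finite index.}
\end{equation}
Indeed, some subvariety of $\ZZ^\circ$ is a finite covering of a Zariski open subset of $U$, and the inclusion of a non-empty Zariski open subset in a smooth irreducible variety is surjective on $\pi_1$.

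\smallskip
\emph{Step 3: for every $j$ there is $\xi\in\hh$ with $\xi_k=0$ for $k\ne j$ and $\xi_j(0)\ne0$.} Fix $j$, and let $G$ act on $\C^N$ through its $j$-th factor. Let $W$ and $W_0\subset W$ be the linear spans of the orbits $\mathsf H\cdot0$ and $\Gamma\cdot0$. They are also the affine spans of these orbits, so they are invariant under $\mathsf H$ and $\Gamma$ respectively.

First, $W_0\ne0$. Otherwise, by \eqref{eq:mon} and \eqref{eq:index}, $L_j$ would have finitely many branches over $U$. Restrict it to a complex line parallel to the $z_j$-axis, through a point of $U$ where $L_j\ne0$. We obtain a nonzero abelian integral in one variable with finitely many branches, contrary to Lemma \ref{lem:liou}.

Now let $\mathfrak k:=\{\xi\in\hh:\xi_k=0\text{ for }k\ne j\}$, and suppose that $\xi_j(0)=0$ for all $\xi\in\mathfrak k$. Since $\mathfrak k$ is invariant under conjugation by $\mathsf H$, the fields $\xi_j$ vanish on $\mathsf H\cdot0$, and hence on $W$.

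Let $\Delta\subset\Gamma$ be the subgroup of the elements whose $k$-th component is a translation for every $k\ne j$. By \eqref{eq:index}, the linear parts of the $j$-th components of $\Delta$ form a subgroup of finite index in the monodromy group of $\mathcal D$. Translations commute, so every $\sigma\in[\Delta,\Delta]$ has trivial $k$-th component for $k\ne j$. Thus $\sigma\xi\sigma^{-1}-\xi\in\mathfrak k$ for all $\xi\in\hh$. Since $\mathfrak k$ acts trivially on $W$, the action of $\sigma$ on $W$ commutes with that of $\mathsf H$, and in particular with that of $\Delta$.

It follows that $\Delta$ acts on $W$, and on $W_0$, as a solvable group. Apply the Lie--Kolchin theorem to the identity component of the Zariski closure of its linear parts on $W_0$. We find $w\in W_0\setminus\{0\}$ that is a common eigenvector for a subgroup of finite index. By \eqref{eq:mon} and the definition of $W_0$, the function $T_w$ is a nonzero period, and a subgroup of finite index of $\pi_1(\C\setminus F)$ acts on it by scalars. This contradicts Lemma \ref{lem:liou}.

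\smallskip
\emph{Step 4: conclusion.} For each $j$, let $\xi^j$ be given by Step 3 and put $w_j:=\xi^j_j(0)\neq0$. The functions $z_j(t)$ are not constant. So we can choose $t$ near $t_0$ with $\dot z(t)\ne0$ and $T_{w_j}(z_j(t))\ne0$ for all $j$.

By \eqref{eq:h} there is $X\in T_{q(t)}\ZZ$ with $\Theta(X)=\xi^j$. Let $X'$ be its projection on $V$. Since $g=Y$ at $q(t)$, we have
\[
dg(X)=dY(X')+Y\xi^j .
\]
The top right entry of $g_k$ equals $r_k$ along the arc, and hence on all of $\ZZ$. Comparing top right entries gives
\[
d(r_k-L_k)(X')=\begin{cases}T_{w_j}(z_j(t))&\text{if }k=j,\\0&\text{if }k\ne j.\end{cases}
\]
As $j$ is arbitrary, the differential of $(r_k-L_k)_{k=1}^d$ at $z(t)$ is onto $\C^d$, so it is invertible. But it annihilates $\dot z(t)\ne0$, a contradiction.
\end{proof}

\section{Rigidity of analytic arcs of solutions}\label{sec:rigid}

The Kirchhoff conditions enter through the following observation.

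\begin{lemma}\label{lem:pair}
Let $K\subset K'$ be fields of characteristic zero, and let $w\in K'$ be transcendental over $K$. Let $y_1,\dots,y_k\in K'$ satisfy $y_i^2=w+h_i$ with $h_i\in K$, and $y_1+\dots+y_k=0$. Then the indices can be grouped in pairs $\{i,i'\}$ with $h_i=h_{i'}$ and $y_i=-y_{i'}$.
\end{lemma}

\begin{proof}
For distinct $h\in K$, the elements $w+h$ are distinct primes of $K[w]$. So their square roots are linearly independent over $K(w)$. Hence, for each $h$, the $y_i$ with $h_i=h$ add up to zero. These elements are nonzero and agree up to sign.
\end{proof}

\begin{proposition}\label{prop:rigid}
There is an at most countable set $\PP\subset(2,\infty)\setminus\mathbb Q$ with the following property. Let $p\in(2,\infty)\setminus\PP$, and consider an analytic arc of solutions on any graph. Assume that for some $c,c'\in\R$
\begin{equation}\label{eq:lin}
\lambda-c\sum\ell_eH_e=c'
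\end{equation}
along the arc. Then $\lambda$ and all the $H_e$ are constant along the arc.
\end{proposition}

\begin{proof}
In the first three steps $p=n/m$ is rational.

\smallskip
\emph{Step 1: the field generated by the first integrals.} Set $v_t(x):=\lambda^{-1/(p-2)}u_t(x/\sqrt\lambda)$, where $\lambda=\lambda(t)$. It solves \eqref{eq:nls} with multiplier $1$ on the graph with lengths $\sqrt\lambda\,\ell_e$. Its first integrals are $h_e=\lambda^{-p/(p-2)}H_e$.

Let $K'$ be the field of quotients of complex-valued real analytic functions of $t$. Let $K\subset K'$ be the subfield of the elements algebraic over $\C(h_e:e\text{ an edge})$. With $\nu:=\lambda^{1/(n-2m)}$, equation \eqref{eq:lin} reads
\[
\nu^{n-2m}-c\,\nu^n\sum\ell_eh_e-c'=0 .
\]
This is a nontrivial polynomial equation for $\nu$, because $0<n-2m<n$. Hence $\nu\in K$ and $\sqrt\lambda\in K$.

Let $d$ be the transcendence degree of $K$ over $\C$. If $d=0$, then $K=\C$ and the claim follows. Suppose that $d\ge1$, and choose a transcendence basis $z_1(t),\dots,z_d(t)$ among the $h_e$. After shrinking the interval, $z_j(t)\notin\Sigma$.

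\smallskip
\emph{Step 2: cancellation at the vertices.} Let $E_j$ be the set of edges with $h_e\equiv z_j$. It is non-empty and contains no half-line. Each $e\in E_j$, with each of its two orientations, gives a path $x\mapsto(v_t^{1/m},v_t')$ in $X_{z_j(t)}$. Let $\gamma_j(t)$ be one half of the sum of all these paths. Then
\begin{equation}\label{eq:len}
\int_{\gamma_j(t)}\omega=\sqrt{\lambda(t)}\sum_{e\in E_j}\ell_e=:r_j(t)>0,\qquad r_j\in K .
\end{equation}
Put $s_\vv:=v_t(\vv)^{1/m}$, and let $y_{e,\vv}$ be the outgoing derivatives of $v_t$. Then $y_{e,\vv}^2=h_e-P(s_\vv)$, and
\[
\partial\gamma_j(t)=\frac12\sum_\vv\ \sum_{e\succ\vv,\ e\in E_j}\Big([(s_\vv,-y_{e,\vv})]-[(s_\vv,y_{e,\vv})]\Big).
\]
If $s_\vv\notin K$, then $w=-P(s_\vv)$ is transcendental over $K$. By the Kirchhoff condition and Lemma \ref{lem:pair}, the total contribution of $\vv$ is zero. The terms with $y_{e,\vv}\equiv0$ vanish too. All the remaining points have both coordinates in $K$, and $y\not\equiv0$.

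\smallskip
\emph{Step 3: passage to $d$ independent variables.} These coordinates and the $r_j$ are rational functions of $z_1,\dots,z_d$ and of one primitive element $\vartheta\in K$. Choose $t_0$ such that no denominator and none of the remaining $y_{e,\vv}$ vanishes at $t_0$, and such that $\vartheta(t_0)$ is a simple root of the minimal polynomial of $\vartheta$. By the implicit function theorem, all these elements are restrictions to the arc of holomorphic algebraic functions of $z$ near $z(t_0)$. The polynomial relations among them persist. In particular, the extended endpoints lie on $X_{z_j}$.

Extend $\gamma_j(t_0)$ to a continuous family of chains $\hat\gamma_j(z)$ with these endpoints. It defines an abelian integral $L_j$ at level $z_j$. For $t$ near $t_0$, the difference $\hat\gamma_j(z(t))-\gamma_j(t)$ is a continuous family of cycles that vanishes at $t_0$, so it is homologous to zero. By \eqref{eq:len}, $L_j=r_j\neq0$ along the arc. Proposition \ref{prop:AS} then shows that the $z_j(t)$ are algebraically dependent, a contradiction.

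\smallskip
\emph{Step 4: irrational powers.} Fix a combinatorial graph and a compact box $\mathcal B\subset\mathcal O\cap\{\eta>0\}$ with rational corners. Given $(p,\ell,c,c')$, consider the slice of $\mathcal X\cap\mathcal B$ on which $p$ and $\ell$ have these values and \eqref{eq:lin} holds. Let $\PP_{\mathcal B}$ be the set of $p$ such that, for some $(\ell,c,c')$, the image of this slice under one of the functions $\lambda$, $H_e$ contains an interval. This set is definable.

If $p$ is rational, then $\lambda$ and the $H_e$ are constant on each cell of a slice by Steps 1--3, because any two points of a cell are joined by an analytic arc. So $\PP_{\mathcal B}$ contains no rational number, and by (O1) it is finite.

Let $\PP$ be the union of the $\PP_{\mathcal B}$ over the countably many graphs and boxes. Every short piece of an analytic arc lies in one of the boxes. So if $p\notin\PP$, the continuous functions $\lambda$ and $H_e$ are locally constant along the arc.
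\end{proof}

\section{Proof of Theorems \ref{thm:finite} and \ref{thm:pos}}\label{sec:finite}

\begin{proposition}\label{prop:cells}
Let $p\in(2,\infty)\setminus\PP$, $0<\lambda_1\le\lambda_2$ and $c,c'\in\R$. On any graph, the set of positive solutions with $\lambda\in[\lambda_1,\lambda_2]$ that satisfy \eqref{eq:lin} is a finite union of points and sliding families.
\end{proposition}

\begin{proof}
The set is definable by Lemma \ref{lem:def}, so it is a finite union of cells. By Proposition \ref{prop:rigid}, $\lambda$ and the $H_e$ are constant on each cell.

Given $\lambda$ and the $H_e$, the value of $u$ at a vertex determines the outgoing derivatives up to sign. Each choice of signs determines $u$ on the incident edges. Since $\G$ is connected,
\begin{equation}\label{eq:fin}
\text{only finitely many solutions share $\lambda$, the $H_e$ and the value at a given vertex.}
\end{equation}
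So the coordinate $\eta$ has finite level sets on each cell, and the cells have dimension at most one.

Consider a one-dimensional cell $(u_t)$ and an edge $e$. By \eqref{eq:fin}, the curve $t\mapsto(u_t(0),u_t'(0))$ is not constant. It lies in the level set of \eqref{eq:H} in the half-plane $u>0$. The only equilibrium in this half-plane is the strict minimum of \eqref{eq:H}, so this level set is regular and its components are orbits of the ODE. This gives \eqref{eq:slide}.
\end{proof}

A sliding family is a $C^1$ curve in $H^1(\G)$ of critical points of $J_{p,\lambda}$. Hence
\begin{equation}\label{eq:act}
J_{p,\lambda}\text{ is constant along every sliding family.}
\end{equation}

\begin{lemma}\label{lem:topo}
If $\G$ carries a sliding family, every vertex has even degree. If the family consists of action ground states, $\G$ is the line or an Eulerian block.
\end{lemma}

\begin{proof}
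\emph{Step 1: decomposition into trails.} The $H_e$ are constant along the family. By \eqref{eq:fin}, $u_t(\vv)$ is a nonconstant analytic function of $t$ for every vertex $\vv$. So $w:=\lambda u_t(\vv)^2-\frac2pu_t(\vv)^p$ is transcendental over $\C$. The squares of the outgoing derivatives are $w+H_e$. By Lemma \ref{lem:pair}, the edges at $\vv$ can be grouped in pairs with opposite outgoing derivatives. In particular the degree of $\vv$ is even.

Fix $t$ such that $\varphi:=\partial_tu_t$ vanishes at no vertex, and write $u=u_t$. The function $\varphi\in H^1(\G)$ solves the linearized equation with Kirchhoff conditions, and $\varphi=\dot\tau_eu'$ on each edge. In particular $u'\neq0$ at both ends of each edge.

Following the pairs, we split the edges into closed trails and trails that begin and end with a half-line. Along each trail $u$ is of class $C^1$, so it solves the ODE. By the continuity of $\varphi$, we have $\varphi=\kappa u'$ along the trail, with a single constant $\kappa\ne0$.

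From now on $u$ is an action ground state.

\smallskip
\emph{Step 2: noncompact graphs.} If $\G$ is noncompact, one of the trails is unbounded. Along it, $u$ is a positive $H^1(\R)$ solution, that is, a translate of the soliton $\phi_\lambda$. Therefore
\[
\JJ_{p,\G}(\lambda)=\Big(\frac12-\frac1p\Big)\|u\|_p^p\ge\Big(\frac12-\frac1p\Big)\|\phi_\lambda\|_{L^p(\R)}^p=\JJ_{p,\R}(\lambda),
\]
with strict inequality unless the trail covers $\G$. Placing truncated solitons on a half-line gives $\JJ_{p,\G}(\lambda)\le\JJ_{p,\R}(\lambda)$. So the trail covers $\G$.

At every passage through a vertex $\vv$ we have $(u,u')=(u(\vv),\varphi(\vv)/\kappa)$. Since $x\mapsto(\phi_\lambda(x),\phi_\lambda'(x))$ is injective, the trail passes through each vertex only once. Hence $\G$ is the line.

\smallskip
\emph{Step 3: compact graphs.} Suppose that $\G$ is compact and that $\G\setminus\{\vv\}$ has two components $\G_1,\G_2$. We may assume that $\vv$ was declared a vertex from the start, and that $\varphi(\vv)>0$.

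Each $\G_i$ contains either a whole closed trail, or a piece of a trail going from $\vv$ to $\vv$. Along it $\int\varphi=\kappa\int u'=0$, so $\varphi$ takes negative values in $\G_i$. Let $f_i$ equal $\min\{\varphi,0\}$ on $\G_i$ and $0$ elsewhere. Then $f_1,f_2\in H^1(\G)$ are nonzero and have disjoint supports. Testing the linearized equation with $f_i$ gives $Q(f_i)=0$.

Some nontrivial combination $f$ of $f_1,f_2$ satisfies $\int u^{p-1}f=0$. By Lemma \ref{lem:morse}, $f$ is of class $C^1$ inside every edge. However, the boundary of $\{f\ne0\}$ is non-empty and consists of zeros of $\varphi$. These zeros are simple and lie inside edges, so $f$ has a corner there, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Apply Proposition \ref{prop:cells} with $c=0$ and $c'=\lambda_1=\lambda_2=\lambda$. By \eqref{eq:act}, a sliding family that contains one action ground state consists of action ground states. Lemma \ref{lem:topo} gives the two finiteness statements.
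\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
All the ground states of mass $\mu$ have the same mass and energy. By \eqref{eq:poho}, they satisfy \eqref{eq:lin} with
\[
c=\frac{p-2}{(6-p)\mu},\qquad c'=-\frac{2(p+2)}{(6-p)\mu}\,\EE_{p,\G}(\mu).
\]
By Proposition \ref{prop:known}(ii) and Proposition \ref{prop:cells}, the positive ones are contained in a finite union of points and sliding families.

If one of these families contains a ground state of mass $\mu$, then by \eqref{eq:act} and Proposition \ref{prop:known}(iii) all its members are action ground states and ground states of mass $\mu$. This proves the first statement. The second follows from Lemma \ref{lem:topo}.
\end{proof}

\section{Stability and uniform bounds: proof of Theorems \ref{thm:stab} and \ref{thm:unif}}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Equation \eqref{eq:time} has a unique global solution, continuous in $H^1(\G)$, for every initial datum in $H^1(\G)$, and mass and energy are conserved \cite{CFN}. We localize the argument of \cite{CL}.

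Let $\mu$ be the mass of $u$, and write $\EE=\EE_{p,\G}(\mu)<0$. The set of positive ground states of mass $\mu$ is compact in $H^1(\G)$, because either it is finite or $\G$ is compact. By Theorem \ref{thm:finite} it has finitely many components. Let $\mathcal C$ be the set obtained by multiplying the component of $u$ by all constant phases. Then $\mathcal C$ is compact, and its distance from all the other complex ground states of mass $\mu$ is at least some $\varepsilon_0>0$.

Suppose that the statement fails for some $\varepsilon<\min\{\varepsilon_0,\sqrt\mu\}$. By continuity in time and the conservation laws, there are functions $f_k$ with
\[
\operatorname{dist}_{H^1}(f_k,\mathcal C)=\varepsilon,\qquad\|f_k\|_2^2\to\mu,\qquad E_p(f_k)\to\EE .
\]
Up to a subsequence, $f_k\to f$ weakly in $H^1(\G)$ and pointwise. Since $\mathcal C$ is compact, $\operatorname{dist}_{H^1}(f,\mathcal C)\le\varepsilon<\sqrt\mu$. So $\theta:=\|f\|_2^2/\mu\in(0,1]$.

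If $\|g\|_2^2=s\mu$ with $s\in(0,1]$, then $E_p(g)\ge s^{p/2}E_p(g/\sqrt s)\ge s^{p/2}\EE$. If $\theta<1$, the Brezis--Lieb lemma therefore gives
\[
\EE=E_p(f)+\lim_kE_p(f_k-f)\ge\big(\theta^{p/2}+(1-\theta)^{p/2}\big)\EE>\EE ,
\]
which is absurd. Thus $\theta=1$, and $f_k\to f$ in $L^2(\G)$ and in $L^p(\G)$. It follows that $f$ is a ground state and that $f_k\to f$ in $H^1(\G)$. But then $f$ lies at distance $\varepsilon\in(0,\varepsilon_0)$ from $\mathcal C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
There are finitely many combinatorial graphs with at most $k$ edges, so we fix one. We show that the positive ground states form a definable family when the lengths and the mass range over \emph{all} positive values. Solutions are now described by $\lambda$ and by their Cauchy data at the vertices.

\smallskip
\emph{Step 1: ground states do not oscillate.} Suppose that a ground state $u$ is nonconstant on an edge and has three critical points $x_1<x_2<x_3$ in its interior. The restrictions of $u'$ to $[x_1,x_2]$ and to $[x_2,x_3]$, extended by zero, span a two-dimensional subspace of $H^1(\G)$ on which $Q=0$. By Proposition \ref{prop:known}(iii) and Lemma \ref{lem:morse}, a nonzero element of this subspace solves a linear ODE on the edge. This is impossible, since it vanishes near the ends of the edge.

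So every positive ground state belongs to the set $\mathcal T$ of positive solutions that, on each edge, are constant or have at most three intervals of monotonicity.

\smallskip
\emph{Step 2: $\mathcal T$ is definable.} Suppose that $u$ is strictly monotone between the values $a<a'$ on a piece of an edge $e$. The length of this piece, and its contributions to $\|u\|_2^2$ and $\|u\|_p^p$, are
\[
\int_a^{a'}s^q\Big(H_e+\lambda s^2-\frac2ps^p\Big)^{-1/2}ds,\qquad q=0,\,2,\,p .
\]
Since $p$ is rational, the integrands are semialgebraic. By a theorem of Comte, Lion and Rolin \cite{CLR}, the volume of the fibres of a globally subanalytic set is finite on a globally subanalytic set of parameters, where it is a polynomial in globally subanalytic functions and their logarithms. So these integrals are definable functions of $(a,a',H_e,\lambda)$.

Membership in $\mathcal T$ is expressed by semialgebraic conditions on the Cauchy data and on the critical values, together with the requirement that the lengths of the pieces of each bounded edge add up to $\ell_e$. Hence $\mathcal T$ is definable, jointly with $\ell$, and so are the mass and the energy on $\mathcal T$.

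\smallskip
\emph{Step 3: conclusion.} By Step 1 and Proposition \ref{prop:known}(i), an element $u\in\mathcal T$ of mass $\mu$ is a ground state if and only if the following two conditions hold: $u$ has least energy among the elements of $\mathcal T$ with the same $\ell$ and $\mu$; and, if $\G$ is noncompact, $E_p(u)\le\EE_{p,\R}(\mu)$. These conditions are definable.

So the sets of positive ground states form a definable family indexed by $(\ell,\mu)$, and the sets $Z_{p,\G}$ form a definable family indexed by $\ell$. The former are finite by Theorem \ref{thm:finite}, unless $\G$ is the line or an Eulerian block. The latter are countable by Proposition \ref{prop:known}(iv), hence finite by (O1). Both bounds now follow from (O2).
\end{proof}

\section{Eulerian graphs: proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

(i) Let $u$ be a positive ground state of mass $\mu$ on $\mathcal N_k$, and let $\theta:\mathcal N_k\to\R/\mathbb Z$ be the natural projection. Every point lies on a closed path of length $1$, so $\|u\|_\infty^2\le\mu+2\sqrt\mu\,\|u'\|_2$. Since $E_p(u)<0$, we also have $\|u'\|_2^2\le\mu\|u\|_\infty^{p-2}$. As $p<6$, these inequalities give $\|u\|_\infty\le C$, with $C$ independent of $k$.

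Let $w$ be the difference of the restrictions of $u$ to two parallel edges. It vanishes at both ends of an interval of length $1/k$, and it solves $-w''+\lambda w=Vw$ with $\lambda>0$ and $V\le(p-1)C^{p-2}$. If $\pi^2k^2>(p-1)C^{p-2}$, then $w=0$ by the Poincar\'e inequality. Thus $u=f\circ\theta$ for a function $f$ on the circle. All the functions $f(\theta+t)$ have the same mass and energy as $u$, so they are ground states.

It remains to check that $f$ is not constant. Otherwise $u^2=\mu/2$ and $\lambda=(\mu/2)^{(p-2)/2}$. The function $g=\cos(2\pi\theta)$ would then have zero mean, and
\[
Q(g)=\big(4\pi^2-(p-2)\lambda\big)\|g\|_2^2<0 ,
\]
contrary to Lemma \ref{lem:morse}.

(ii) Let $\psi$ be a nonconstant positive periodic solution of the ODE, with minimal period $T$. Give length $T$ to every edge, and orient the edges along an Eulerian circuit. Each vertex has as many incoming as outgoing edges. So the functions defined on every edge by $u_t(x)=\psi(x+t)$, $t\in(0,T)$, are continuous and satisfy the Kirchhoff conditions. They form a sliding family. \qed

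\end{document}
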